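\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Hn}{\mathcal{H}^{n}}
\newcommand{\Ehr}{\mathrm{Ehr}_{\mathcal{P}}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Privacy--Fidelity Trade-off via Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A database that is released under differential privacy must be perturbed, and its histogram is distorted as a result. Padakandla, Kumar and Szpankowski expressed the least expected $\mathbb{L}_1$-distortion, in the limit of large databases, through the Ehrhart series of a polytope. Their converse builds solutions to a sequence of dual linear programs. We give a short, self-contained proof of their theorem for every alphabet size. Its core is one inequality for increasing functions on the zero-sum integer lattice, obtained by counting lattice edges with three weights. The inequality yields the converse, and its equality case yields the closed form. Achievability follows from a truncation of the geometric mechanism that works for every database size and does not depend on the distribution of the data.
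\end{abstract}

\begin{IEEEkeywords}
Differential privacy, distortion, geometric mechanism, Ehrhart series, root lattice, double counting.
\end{IEEEkeywords}

\section{Introduction: Motivation, Contribution and Significance}

The holder of a sensitive database may wish to publish a sanitized copy once and let others query it freely. Differential privacy (DP) \cite{DMNS} limits what such a copy reveals about any one subject. Its usefulness for statistics depends on how close its histogram is to the true one. How close can it be?

Padakandla, Kumar and Szpankowski \cite[Theorem 1]{PKS} answer this question for $n$ independent records from an alphabet of size $K$, with distortion measured in $\mathbb{L}_1$ and $n\to\infty$. The answer is the mean $\mathbb{L}_1$-norm of geometric noise on the lattice of integer vectors with sum zero. For the upper bound, they truncate this noise to a ball around the mean histogram and use concentration estimates. For the closed form, they invoke a count of Conway and Sloane \cite{CS}. The hard part is the lower bound. For $K=2$ they construct dual variables for a linear program, check them case by case, and estimate the endpoints of the optimal support. For general $K$ they display an assignment and leave its feasibility and its value to an analogy with $K=2$. (Our comparisons are with the arXiv version of \cite{PKS}. We know of no proof by another method.)

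Our proof treats all $K$ at once and has three steps.
\begin{enumerate}
\item Moving a noisy histogram back into the simplex, one unit at a time, never increases its error. This gives the upper bound.
\item For large $n$, the distribution of the error of any private mechanism itself satisfies the privacy constraints, up to a vanishing term. This removes $n$, the prior and the boundary from the problem.
\item Among distributions on the lattice that satisfy these constraints, the geometric one has the least mean norm.
\end{enumerate}
The difficulty lies in the last step. For $K\ge3$, points at the same distance from the origin can have different numbers of outward edges, so a plain edge count does not compare consecutive spheres sharply. Lemma~\ref{lem:count} shows that three weighted counts suffice. Beyond it we need only calculus and the law of large numbers. No dual program has to be solved, and no result of \cite{PKS} or of Ehrhart theory is assumed.

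Several ingredients have earlier sources. The geometric mechanism and its truncation for a single count are due to Ghosh, Roughgarden and Sundararajan \cite{GRS}, who proved universal optimality in that case. Brenner and Nissim \cite{BN} showed that universal optimality fails for histograms. The lattice mechanism used here is the one in \cite{PKS}, and projecting a noisy histogram onto the set of histograms is a familiar device \cite{HRW}. The second step is a Bayesian counterpart of the reduction to input-independent noise by Geng and Viswanath \cite{GV}. Weighted counting between consecutive levels is a standard method of Sperner theory \cite{Engel}, and our final comparison is Sturm's Wronskian argument. The growth series of the lattice is known \cite{CS,ABHPS}, and we rederive it. Our contribution is Lemma~\ref{lem:count} and the resulting proof.

\section{Preliminaries: Notation, Problem Statement}

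Fix $K\ge2$, $\theta\in(0,1)$ and a probability mass function (pmf) $p=(p_1,\dots,p_K)$ with positive entries. A database consists of $n\ge1$ records drawn independently from $p$. Its histogram $H$ takes values in
\[
\Hn:=\Big\{h\in\mathbb{Z}^K: h_k\ge0,\ \sum_k h_k=n\Big\}
\qquad\text{and has pmf}\qquad
\pi_n(h):=n!\prod_k\frac{p_k^{h_k}}{h_k!}.
\]
Write $e_1,\dots,e_K$ for the unit vectors. Two histograms are \emph{neighbors} if their difference is $e_i-e_j$ for some $i\ne j$, that is, if their $\mathbb{L}_1$-distance is $2$.

\begin{definition}
A histogram sanitizing mechanism (HSM) is a family of pmfs $\W(\cdot|h)$ on $\Hn$, indexed by $h\in\Hn$. It is $\theta$-DP if $\W(g|h')\ge\theta\,\W(g|h)$ for every $g$ and every ordered pair of neighbors $h,h'$.
\end{definition}

\noindent\textbf{Problem Formulation:} Let $G$ be the output of the mechanism on input $H$. We seek
\[
D_K^*(\theta,p):=\lim_{n\to\infty}D_*^n(\theta,p),
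\qquad\text{where}\qquad
D_*^n(\theta,p):=\min_{\W\ \theta\text{-DP}}\E|H-G|_1 .
\]
The minimum is attained, by compactness. Mechanisms that act on whole databases give the same minimum (Appendix~\ref{app:db}).

Errors lie in the lattice $\Lambda:=\{z\in\mathbb{Z}^K:\sum_kz_k=0\}$. For $z\in\Lambda$ put $\|z\|:=|z|_1/2$. This integer is the sum of the positive coordinates of $z$, and also minus the sum of the negative ones. Let
\[
\Lambda_d:=\{z\in\Lambda:\|z\|=d\},\qquad N_d:=|\Lambda_d|,\qquad Z(t):=\sum_{d\ge0}N_dt^d .
\]
The series converges for $|t|<1$, because $N_d\le(2d+1)^K$. Finally, let $\mathcal{P}:=\{x\in\mathbb{R}^K:\sum_kx_k=0,\ |x|_1\le2\}$. Its Ehrhart series is $\Ehr(t):=\sum_{d\ge0}|d\mathcal{P}\cap\mathbb{Z}^K|\,t^d$. Since $|d\mathcal{P}\cap\mathbb{Z}^K|=N_0+\dots+N_d$, we have
\begin{equation}\label{eq:ehr}
Z(t)=(1-t)\,\Ehr(t).
\end{equation}

\section{Main Results: The Limiting Distortion and an Optimal Mechanism}

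\begin{thm}[{\cite[Theorem 1]{PKS}}]\label{thm:main}
(a) The limit $D_K^*(\theta,p)$ exists, is the same for all $p$, and equals
\[
\mathcal{D}:=\frac{2\theta\,\Ehr'(\theta)}{\Ehr(\theta)}-\frac{2\theta}{1-\theta}.
\]
(b) The Ehrhart series is
\[
\Ehr(\theta)=\frac1{1-\theta}+\sum_{d\ge1}\left\{\sum_{r=1}^{K-1}\binom Kr\binom{d+r-1}{r-1}\binom{d-1}{K-r-1}\right\}\frac{\theta^d}{1-\theta}.
\]
(c) With $S_{K-1}(\theta):=\sum_{j=0}^{K-1}\binom{K-1}{j}^2\theta^j$,
\[
\mathcal{D}=2\theta\left\{\frac{K-1}{1-\theta}+\frac{S_{K-1}'(\theta)}{S_{K-1}(\theta)}\right\}.
\]
The limit is attained by a truncation of the geometric mechanism
\begin{equation}\label{eq:geo}
\mathbb{U}(y|h):=\frac{\theta^{|y-h|_1/2}}{(1-\theta)\,\Ehr(\theta)},\qquad y\in h+\Lambda .
\end{equation}
\end{thm}

The proof gives slightly more.

\begin{corollary}\label{cor}
The truncation can be chosen independently of $p$, with expected distortion at most $\mathcal{D}$ for every $n$ and every input $h$. The minimax distortion $\min_{\W}\max_h\E[\,|H-G|_1\mid H=h\,]$ over $\theta$-DP HSMs also tends to $\mathcal{D}$.
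\end{corollary}

\begin{remark}
Corollary~\ref{cor} contains the essential universal optimality of \cite[Theorem 2]{PKS}. There the geometric stage is independent of $p$, while the truncation depends on it.
\end{remark}

\section{Analysis and Proofs}

By \eqref{eq:ehr},
\begin{equation}\label{eq:D}
\mathcal{D}=\frac{2\theta Z'(\theta)}{Z(\theta)}=\sum_{z\in\Lambda}|z|_1\,\frac{\theta^{\|z\|}}{Z(\theta)},
\end{equation}
so $\mathcal{D}$ is the expected distortion of $\mathbb{U}$ on any input. We first prove the counting lemma. Section~\ref{sec:upper} then gives the upper bound and parts (b) and (c), and Section~\ref{sec:lower} gives the lower bound.

An \emph{outward step} is a move from $z\in\Lambda$ to $y=z+e_i-e_j$, where $i\ne j$ and $z_i\ge0\ge z_j$. It raises $\|z\|$ by exactly one. The outward steps that end at a given $y$ correspond to the pairs $(i,j)$ with $y_i>0>y_j$. Call $\phi:\Lambda\to[0,\infty)$ \emph{increasing} if $\phi(y)\ge\phi(z)$ for every outward step. Set $c:=K(K-1)$.

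\begin{lemma}\label{lem:count}
Let $\phi$ be increasing, and let $T_d:=\sum_{z\in\Lambda_d}\phi(z)$. Then, for all $d\ge0$,
\begin{equation}\label{eq:key}
d^2T_d\ \ge\ c\sum_{\ell=0}^{d-1}(d-\ell)\,T_\ell .
\end{equation}
Equality holds when $\phi\equiv1$.
\end{lemma}

\begin{proof}
For a point of $\Lambda_d$, write the number of positive coordinates as $d-\alpha$ and the number of negative coordinates as $d-\beta$. The point then has $K-2d+\alpha+\beta$ zero coordinates. Label the outward step from $z$ to $y=z+e_i-e_j$ with the nonnegative integers
\[
a:=z_i=y_i-1,\qquad b:=-z_j=-y_j-1 .
\]
We give the steps three different weights, and in each case add up the weights at a point:
\[
\begin{array}{c|c|c}
\text{weight of a step}&\text{total leaving a point of }\Lambda_d&\text{total entering a point of }\Lambda_d\\ \hline
ab&d^2&\alpha\beta\\
a(b+1)+(a+1)b&d(\alpha+\beta)+2Kd&d(\alpha+\beta)\\
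(a+1)(b+1)&\alpha\beta+(K-1)(\alpha+\beta)+2d+c&d^2
\end{array}
\]
To check the table, sum over $i$ and $j$ separately. For the steps entering a point, $i$ runs over its positive coordinates and $j$ over its negative ones. The sums of $a$, $a+1$, $b$, $b+1$ are then $\alpha$, $d$, $\beta$, $d$. For the steps leaving a point, $i$ runs over its nonnegative coordinates and $j$ over its nonpositive ones. The four sums are then $d$, $K+\beta$, $d$, $K+\alpha$, and we must discard the terms with $i=j$. These occur at the zero coordinates, where $a=b=0$. They affect only the last row, whose total is therefore $(K+\alpha)(K+\beta)-(K-2d+\alpha+\beta)$, as listed.

Let $X_d:=\sum_{\Lambda_d}\alpha\beta\,\phi$ and $Y_d:=\sum_{\Lambda_d}(\alpha+\beta)\,\phi$. Multiply $\phi(y)\ge\phi(z)$ by the weight of the step, and sum over all steps from $\Lambda_d$ to $\Lambda_{d+1}$. The three rows give, for $d\ge0$,
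\begin{align}
X_{d+1}&\ge d^2T_d,\label{eq:r1}\\
(d+1)Y_{d+1}&\ge dY_d+2KdT_d,\label{eq:r2}\\
(d+1)^2T_{d+1}&\ge X_d+(K-1)Y_d+(2d+c)T_d.\label{eq:r3}
\end{align}
For $d\ge1$, \eqref{eq:r1} gives $X_d\ge(d-1)^2T_{d-1}$, and \eqref{eq:r2} telescopes to $dY_d\ge2K\sum_{\ell<d}\ell T_\ell$. Substituting both in \eqref{eq:r3},
\[
(d+1)^2T_{d+1}-(d-1)^2T_{d-1}\ \ge\ (2d+c)T_d+\frac{2c}{d}\sum_{\ell<d}\ell\,T_\ell .
\]
Let $R_d$ be the left side of \eqref{eq:key} minus its right side. Subtracting $cT_d+2c\sum_{\ell<d}T_\ell$ from both sides of the last display turns it into
\[
R_{d+1}-R_{d-1}\ \ge\ \frac2d\,R_d\qquad(d\ge1).
\]
Now $R_0=0$, and $R_1=T_1-cT_0\ge0$ by \eqref{eq:r3} with $d=0$, since $X_0=Y_0=0$. Hence $R_d\ge0$ for all $d$, by induction. When $\phi\equiv1$, every inequality above is an equality, so $R_d=0$ for all $d$.
\end{proof}

Write $\delta:=t\,\frac{d}{dt}$ and $F(t):=\sum_dT_dt^d$. Multiplying \eqref{eq:key} by $t^d$ and summing over $d$, we get
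\begin{equation}\label{eq:ode}
\delta^2F\ \ge\ \frac{ct}{(1-t)^2}\,F,\qquad\qquad \delta^2Z=\frac{ct}{(1-t)^2}\,Z,
\end{equation}
for $0\le t<1$, where the first relation requires $t$ to be below the radius of convergence of $F$.

\subsection{Upper Bound}\label{sec:upper}

Let $y\in\mathbb{Z}^K$ have coordinate sum $n$. If $y$ has a negative coordinate, let $y_i$ be the first negative coordinate and $y_j$ the first positive one, and replace $y$ by $y+e_i-e_j$. Repeat for as long as a negative coordinate remains. Each move lowers $\sum_k\max(-y_k,0)$ by one, so the process stops at some $\tau(y)\in\Hn$. For any $h\in\Hn$, a move lowers $|y_i-h_i|$ by one, because $y_i<0\le h_i$, and raises $|y_j-h_j|$ by at most one. Thus
\[
|\tau(y)-h|_1\le|y-h|_1\qquad\text{for all }h\in\Hn .
\]
Define $\W^n(g|h):=\sum_{y:\,\tau(y)=g}\mathbb{U}(y|h)$. For neighbors $h,h'$, the triangle inequality gives $\mathbb{U}(y|h')\ge\theta\,\mathbb{U}(y|h)$, so $\W^n$ is a $\theta$-DP HSM. By \eqref{eq:D}, its expected distortion is at most $\mathcal{D}$ on every input. In particular,
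\begin{equation}\label{eq:upper}
D_*^n(\theta,p)\le\mathcal{D}\qquad\text{for all }n .
\end{equation}

\noindent\textbf{Part (b):} We use the same count as \cite{PKS}. Let $d\ge1$, and classify the points of $\Lambda_d$ by the number $r$ of their nonnegative coordinates. These can be placed in $\binom Kr$ ways and given values with sum $d$ in $\binom{d+r-1}{r-1}$ ways. The other $K-r$ coordinates can be given negative values with sum $-d$ in $\binom{d-1}{K-r-1}$ ways. So the expression in braces in (b) is $N_d$, and \eqref{eq:ehr} gives the claim.

\medskip
\noindent\textbf{Part (c):} Put $m:=K-1$, $x:=t/(1-t)$ and $S(t):=(1-t)^mZ(t)=\sum_js_jt^j$. The equation for $Z$ in \eqref{eq:ode} reads $(\delta+mx)^2S=m(m+1)\,x(1+x)\,S$. Since $\delta x=x(1+x)$, this reduces to $\delta^2S+2mx\,\delta S=m^2xS$. Multiplying by $1-t$ gives
\[
\delta^2S=t\,(m-\delta)^2S,\qquad\text{that is,}\qquad (j+1)^2s_{j+1}=(m-j)^2s_j .
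\]
As $s_0=1$, we get $s_j=\binom mj^2$. Hence $Z(t)=S_{K-1}(t)/(1-t)^{K-1}$, and \eqref{eq:D} gives the formula in (c).

\subsection{Lower Bound}\label{sec:lower}

We begin with the problem on the whole lattice.

\begin{lemma}\label{lem:noise}
Let $q$ be a pmf on $\Lambda$ such that $q(z+e_i-e_j)\ge\theta\,q(z)$ for all $z$ and all $i\ne j$. Then $\sum_z|z|_1\,q(z)\ge\mathcal{D}$.
\end{lemma}

\begin{proof}
The function $\phi(z):=q(z)\,\theta^{-\|z\|}$ is increasing. Its series $F(t)=\sum_zq(z)(t/\theta)^{\|z\|}$ converges for $0\le t\le\theta$. By \eqref{eq:ode}, on $(0,\theta)$ we have
\[
\delta\,(Z\,\delta F-F\,\delta Z)=Z\,\delta^2F-F\,\delta^2Z\ \ge\ 0 .
\]
So $Z\,\delta F-F\,\delta Z$ is nondecreasing on $[0,\theta)$. It vanishes at $t=0$, and therefore $\delta F\ge F\,\delta Z/Z$ on this interval. As $t\uparrow\theta$, monotone convergence gives $F(t)\to1$ and $\delta F(t)\to\sum_z\|z\|q(z)$. Thus $\sum_z\|z\|q(z)\ge\theta Z'(\theta)/Z(\theta)=\mathcal{D}/2$.
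\end{proof}

For each $n$, take an optimal $\theta$-DP HSM $\W$, and set $\W(g|h):=0$ for $g\notin\Hn$. The pmf of its error $H-G$ is
\[
q_n(z)=\sum_{h\in\Hn}\pi_n(h)\,\W(h-z|h),\qquad z\in\Lambda .
\]
Fix $v=e_i-e_j$ with $i\ne j$, and let
\[
\rho(h):=\min\left\{1,\ \frac{p_i\,h_j}{p_j\,(h_i+1)}\right\}.
\]
If $h_j\ge1$, then $h+v$ is a neighbor of $h$, and the fraction equals $\pi_n(h+v)/\pi_n(h)$. If $h_j=0$, then $\rho(h)=0$. Keeping only the inputs of the form $h+v$ and applying the privacy constraint, we obtain
\begin{align}
q_n(z+v)&\ge\sum_{h\in\Hn:\,h_j\ge1}\pi_n(h+v)\,\W(h-z|h+v)\notag\\
&\ge\theta\sum_{h\in\Hn}\rho(h)\,\pi_n(h)\,\W(h-z|h)
\ \ge\ \theta\,q_n(z)-\E[1-\rho(H)].\label{eq:approx}
\end{align}
By the law of large numbers, $H/n\to p$ in probability. Since $p_i,p_j>0$, it follows that $\rho(H)\to1$ in probability. As $0\le\rho\le1$, the last expectation in \eqref{eq:approx} tends to zero.

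Since $\Lambda$ is countable, we can choose a subsequence along which $D_*^n(\theta,p)$ tends to its lower limit and $q_n$ converges pointwise, say to $q$. By \eqref{eq:upper} and Markov's inequality, every $q_n$ gives mass at least $1-\mathcal{D}/M$ to the finite set $\{z\in\Lambda:|z|_1\le M\}$, for each $M>0$. Hence $q$ is a pmf. By \eqref{eq:approx}, it satisfies the hypothesis of Lemma~\ref{lem:noise}. Fatou's lemma now gives
\[
\liminf_{n\to\infty}D_*^n(\theta,p)\ \ge\ \sum_z|z|_1\,q(z)\ \ge\ \mathcal{D}.
\]
Together with \eqref{eq:upper}, this proves (a) and shows that $\W^n$ attains the limit. The proof of Theorem~\ref{thm:main} is complete. Corollary~\ref{cor} follows as well: $\W^n$ does not involve $p$, and the minimax distortion lies between $D_*^n(\theta,p)$ and $\mathcal{D}$.\hfill$\square$

\section{Concluding Remarks}

The optimality of the geometric mechanism and the formula for its distortion have a common source. The growth series $Z$ solves a second-order differential equation, and privacy forces the series $F$ of any limiting error distribution to satisfy the matching inequality.

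The multinomial prior enters only through the fact that a shift by $e_i-e_j$ changes it by a vanishing amount in total variation. The same proof therefore applies to every sequence of priors with this property. Two questions are left open here: the rate at which $D_*^n(\theta,p)$ approaches $\mathcal{D}$, and whether similar edge counts settle other distortion measures.

\appendices
\section{Databases and Histograms Give the Same Minimum}\label{app:db}

A database sanitizing mechanism maps $\{1,\dots,K\}^n$ randomly to itself. It is $\theta$-DP if changing one record multiplies the probability of each output by at least $\theta$. Its distortion is the $\mathbb{L}_1$-distance between the histograms of its input and its output.

Given a $\theta$-DP HSM, apply it to the histogram of the database, and release a fixed database having the output histogram. Changing one record moves the input histogram to a neighbor, so this mechanism is $\theta$-DP. Its distortion is unchanged.

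Conversely, given a $\theta$-DP database mechanism and a histogram $h$, run the mechanism on a uniformly random database with histogram $h$, and release the histogram of the output. An i.i.d.\ database is uniform given its histogram, so the expected distortion is unchanged. For neighbors $h,h'$, choose databases with these histograms that differ in one record, and apply the same uniformly random permutation to both. The results are uniform given $h$ and $h'$, respectively, and still differ in one record. Averaging the privacy constraint over the permutation shows that the HSM is $\theta$-DP.

\end{document}
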